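# Dilatonic Inflation from a Single Gaugino Condensate in Modular-Invariant Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the dilaton can be the inflaton in heterotic supergravity with target-space duality and the tree-level Kähler potential. With the condensate alone it cannot: in the Einstein frame the slow-roll parameter obeys $\epsilon\ge4/3$ throughout the weak-coupling region. We then show that one matter field with a sextic superpotential, which also sets the mass of the hidden flavours, is enough. The modulus $T$ stays at a self-dual point, the inflaton is almost purely the dilaton, and the seven other real scalars are much heavier than the Hubble scale. Inflation ends in a locally stable Minkowski or de Sitter vacuum with broken supersymmetry. The construction works for realistic beta functions and reproduces the measured amplitude, tilt and running. The superpotential coefficients have to be tuned.

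## I. Inflationary Cosmology

Planck, ACT, SPT and BICEP/Keck now give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI moves the tilt to $0.9728\pm0.0029$ [1]. A fit in which the running and the neutrino parameters are free gives $n_s=0.9758\pm0.0064$ and $\alpha_s=0.0080\pm0.0064$ [2].

A string-inspired model that aims at these numbers must answer four questions:

i) Which field is the inflaton?
ii) What holds the remaining scalars in place?
iii) Does inflation end in a stable vacuum with nearly zero energy?
iv) Is supersymmetry broken there?

Hayashi, Hirai, Okame and Watanabe [3] proposed the dilaton $S$ as the inflaton in the duality-invariant theory of gaugino condensation [4]. They reported $n_s\simeq0.95$ for a beta-function parameter $b=5.5$, with a negative vacuum energy. Their calculation omits the Kähler metric and the passage to the Einstein frame. We show below that their trajectory does not inflate once both are included.

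Later modular-invariant models chose other inflatons. In Refs. [5,6] the inflaton is the modulus $T$, and the dilaton is assumed to be frozen by non-perturbative corrections to its Kähler potential. Such corrections are also how de Sitter minima at the self-dual points were obtained in Ref. [7]. Plateau potentials for an $SL(2,\mathbb Z)$ modulus were built in Ref. [8], and a matter inflaton was considered in Ref. [9].

Two works are closest to our mechanism. Löwen and Nilles [10] stabilized the dilaton with one condensate and hidden matter, using the tree-level Kähler potential. Badziak and Olechowski [11] obtained inflation numerically from a volume modulus with two condensates and a matter field. In their Polonyi model the inflaton is mostly the matter field.

In this paper we answer i)–iv) with the dilaton as the inflaton. We keep the Kähler potential and the single condensate of Ref. [3], and we use one of the matter fields neglected there. To our knowledge this is the first such construction. We set $M_{\rm Pl}=1$.

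## II. The Supergravity Model

The theory of Refs. [3,4] is

$$K=-\ln(S+\bar S)-3\ln(T+\bar T-|Y|^2-|\Phi|^2),\tag{1}$$

$$W=Y^3\Sigma+W_{\rm matter},\qquad \Sigma=S+3b\ln[cY\eta^2(T)].\tag{2}$$

Here $Y$ describes the condensate, and $Y$ and $\Phi$ transform like $\eta^{-2}$ under the modular group. We write $S=s+i\theta$. The slow-roll parameter is $\epsilon=|\nabla V|^2/2V^2$, computed with the line element $2K_{i\bar j}dz^id\bar z^j$.

**The condensate alone.** Drop $\Phi$ and $W_{\rm matter}$, and put $\Delta=T+\bar T-|Y|^2$. The Einstein-frame potential is

$$V=\frac{1}{2s\Delta^3}\Big[|W-2sW_S|^2+\frac\Delta3|W_Y+\bar YW_T|^2+\frac{\Delta^2}3|W_T|^2-2\Delta\,{\rm Re}(W_T\bar W)\Big].$$

Define $x=|Y|^2/(T+\bar T)$, $t=1-x$, $p=2s-\Sigma$ and $\kappa=1-|1+2(T+\bar T)\eta'/\eta|^2\le1$. Then

$$V=\frac{x^2P}{2s\,t^3},\qquad P=x|p|^2+3t\big(|\Sigma+b|^2-\kappa b^2x\big).\tag{3}$$

The potential used in Ref. [3] is $3(S+\bar S)^2$ times this one. We claim that for every $c$, $T$ and $Y\ne0$,

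$$V>0\quad\text{and}\quad\epsilon\ge\frac43\qquad\text{whenever}\quad s\ge\frac{1+\sqrt3}{2}\,b.\tag{4}$$

Since $p+(\Sigma+b)=2s+b$ and $3t+x\le3$, the Cauchy–Schwarz inequality gives

$$P\ge xt\,[(2s+b)^2-3b^2]>0.$$

Let $\mathcal D$ generate the flow $Y\to e^{a/2}Y$, $S\to S-3ba/2$ at fixed $T$. It leaves $\Sigma$ fixed, while $\mathcal Dx=x$ and $\mathcal Dp=-3b$. Differentiating (3),

$$\mathcal D\ln V=\frac2t+\frac{3b}{2s}+\frac{x}{tP}\Big[|p-3bt|^2-(9+3\kappa)b^2t^2\Big]\ \ge\ \frac2t+\frac{3b}{2s}-\frac{12b^2}{(2s+b)^2-3b^2}.$$

In the range (4) the last two terms have a non-negative sum. In the same range,

$$|\mathcal D|^2=\frac{9b^2}{8s^2}+\frac{3x}{2t^2}\le\frac{3}{2t^2}.$$

Hence $\epsilon\ge(\mathcal D\ln V)^2/2|\mathcal D|^2\ge4/3$, which proves (4).

The horizon-exit point of Ref. [3], $s=10.46$ with $b=5.5$, lies in this range. Matter alone does no better: if $W$ is independent of $S$, then $V\propto1/s$ and $\epsilon\ge1$. Both sectors are needed, and one condensate is the smallest possible number.

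**Adding one matter field.** Let

$$u(T)=(T+\bar T)|\eta|^4,\qquad T_0=e^{i\pi/6},\qquad u_0=u(T_0).$$

The combinations $X=\eta^2\Phi/\sqrt{u_0}$ and $Z=\eta^2Y/\sqrt{u_0}$ are modular invariant. We keep (1) and take

$$W=Y^3\Big[\Sigma-b\nu\ln\Big(1-\frac X{X_0}\Big)\Big]+\mu\,u_0^{3/2}\,\frac{A(X)}{\eta^6(T)},\tag{5}$$

where $A$ is a real polynomial. This superpotential has the required modular weight.

The new logarithm is the usual threshold from hidden flavours with mass proportional to $1-X/X_0$. For $SU(n)$ with $n_f$ flavours and $s=1/g^2$, scale matching [12] gives $b=n/8\pi^2$ and $\nu=n_f/n$.

After a Kähler transformation, $T$ appears only through $u$:

$$K=-\ln 2s-3\ln\Omega,\qquad \Omega=u(T)/u_0-|X|^2-|Z|^2.\tag{6}$$

Let $s_0$ be the desired dilaton value. We trade $c$ and $\mu$ for two positive parameters $Z_0$ and $\delta$:

$$\sigma=\frac{2s_0}{b},\qquad Z_0=\frac{e^{-(\sigma+2)/6}}{c\sqrt{u_0}},\qquad \delta=\frac{bZ_0^3}{\mu}.$$

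The transformed superpotential is then

$$W=\mu\,[A(X)+\delta\,G\,(L-1)],\qquad G=\Big(\frac Z{Z_0}\Big)^3,\qquad L=\frac{S-s_0}b+\ln G-\nu\ln\Big(1-\frac X{X_0}\Big).\tag{7}$$

## III. Inflationary Trajectory and Stability

**Main result.** Fix $b,\nu>0$ and $s_0$ with $\sigma>4+\sqrt{2\nu}$. Choose an amplitude $A_s>0$, a tilt $n_s\le1$, a running $\alpha_s$ and an e-fold number $N_*>0$. If $\alpha_s<0$, assume also that

$$N_*<\int_0^\infty\frac{dz}{1+\frac12(1-n_s)z-\frac14\alpha_sz^2}.\tag{8}$$

Then $c$, $\mu$, $X_0$ and a polynomial $A$ of degree six can be chosen so that the following hold, with the stated values approached as closely as desired.

i) There is an inflationary trajectory with $T=T_0$. Its angle $\vartheta$ with the dilaton direction is given by

$$\tan\vartheta=\frac{\sqrt8\,\nu\sigma}{(\sigma-4)^2-2\nu}.\tag{9}$$

ii) The seven other real scalars have positive squared masses, arbitrarily large compared with $H^2$.

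iii) At leading order in slow roll, the trajectory gives the chosen $A_s$, $n_s$ and $\alpha_s$ at $N_*$ e-folds before the end of inflation.

iv) It ends at a strict local minimum near $s=s_0$ with broken supersymmetry. The vacuum energy is exactly zero, or has any prescribed sufficiently small positive value.

At weak coupling $\sigma\gg1$, so $\vartheta$ is small and the inflaton is the dilaton. For $n_s=0.974$ and $N_*=45$, condition (8) allows every $\alpha_s\gtrsim-0.0038$.

The proof uses three small parameters, chosen in this order: $\delta$, then $Z_0$, then the field range $d$.

**The modulus $T$.** Put $\tau=(T-T_0)/(T+\bar T_0)$. Then $u/u_0=(1-|\tau|^2)|h(\tau)|^2$, where $h$ is holomorphic and $h(0)=1$. The stabilizer of $T_0$ acts as $\tau\to e^{2\pi i/3}\tau$ and preserves $u$, so $h=1+O(\tau^3)$. This symmetry also makes $\tau=0$ a solution for any motion of the other fields.

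Up to cubic terms, $\Omega=1-|\tau|^2-|X|^2-|Z|^2$. The inverse metric in these three fields is $\frac\Omega3(\delta_{ij}-z_i\bar z_j)$, which gives

$$V=\frac{1}{2s\Omega^3}\Big[|W-2sW_S|^2+\frac\Omega3\Big(|W_X|^2+|W_Z|^2-|XW_X+ZW_Z-3W|^2\Big)\Big].\tag{10}$$

Here $\tau$ enters only through $\Omega$, and $K_{\tau\bar\tau}=3/\Omega$. Differentiating with respect to $\Omega$, both components of $T$ have

$$m_T^2=\tfrac13\big(2V+|F_S|^2\big),\qquad |F_S|^2=\frac{|W-2sW_S|^2}{2s\Omega^3}.\tag{11}$$

Thus $T_0$ is stable wherever $V>0$, and also where $V=0$ and $F_S\neq0$. From now on $\tau=0$.

**The condensate $Y$.** Use $L$ as a coordinate in place of $Z$. Since $ZW_Z=3\mu\delta GL$, Eq. (10) has the form

$$\frac V{\mu^2}=\frac{3\delta^2|G|^{4/3}}{2s\Omega^2}\,\frac{|L|^2}{Z_0^2}+\big(\text{terms analytic in the fields and in }Z_0^2\big).$$

Multiply the equation $\partial_LV=0$ by $Z_0^2$. At $Z_0=0$ it has the non-degenerate solution $L=0$. By the implicit function theorem there is a minimum at $L=O(Z_0^2)$, analytic in the other variables.

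Substituting this minimum, and keeping $\delta$ fixed,

$$V=\frac{\mu^2}{2s(1-|X|^2)^3}\big[\mathcal F+O(Z_0^2)\big],$$

$$\mathcal F=|A-\delta(1+\zeta)G|^2+\tfrac13|D(A-\delta G)|^2-3|A-\delta G|^2.\tag{12}$$

In these expressions

$$\zeta=\frac{2s}b,\qquad G=e^{-(S-s_0)/b}\Big(1-\frac X{X_0}\Big)^\nu,\qquad D=(1-|X|^2)\partial_X+3\bar X.$$

The error estimate also holds for derivatives. Note that the exact potential depends on the function $A$ only through the values $A(X)$ and $A'(X)$.

**An exactly flat valley.** Expand $\mathcal F=\mathcal F_0+\delta\mathcal F_1+\delta^2\mathcal F_2$. The first term, $\mathcal F_0=\frac13|DA|^2-2|A|^2$, does not depend on $S$. It vanishes for real $X=\chi$ if $DA=\sqrt6A$. The solution with $A(0)=1$ is

$$A^{(0)}=(1-X)^3w^{(3+\sqrt6)/2},\qquad w=\frac{1+X}{1-X}.$$

This is one of the no-scale Minkowski superpotentials of Ref. [13]. Its expansion is

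$$A^{(0)}=1+\sqrt6X+\tfrac32X^2-\tfrac{\sqrt6}6X^3-\tfrac58X^4-\tfrac{\sqrt6}8X^5-\tfrac{11}{48}X^6+\cdots.$$

For complex $X$ one has $|DA^{(0)}/A^{(0)}|=|(3+\sqrt6)\,{\rm Re}\,w/w-3|$, and therefore

$$\mathcal F_0=|A^{(0)}|^2\sin^2(\arg w).\tag{13}$$

For real $X$ and $DA=\sqrt6A$, the next term is

$$\mathcal F_1=-2A\,|G|\,[\zeta-\zeta_1(\chi)]\cos\frac\theta b,\qquad \zeta_1=2-\sqrt6\chi+\sqrt{\tfrac23}\,\nu\,\frac{1-\chi^2}{X_0-\chi}.\tag{14}$$

Since $|G|\propto e^{-\zeta/2}$, it has a minimum at $\theta=0$, $\zeta=\zeta_1(\chi)+2$. The dilaton therefore follows the matter field. We choose

$$X_0=\sqrt{\tfrac23}\,\frac{\nu}{\sigma-4},$$

so that this curve passes through $\chi=0$, $s=s_0$. At that point

$$\partial_\zeta^2\mathcal F_1=1,\qquad \partial_\theta^2\mathcal F_1=\frac4{b^2},\qquad \zeta_1'=\sqrt{\tfrac32}\,\frac{(\sigma-4)^2-2\nu}{\nu}.\tag{15}$$

The line element for real fields is $d\zeta^2/2\sigma^2+6\,d\chi^2$ there. So $\tan\vartheta=\sqrt{12}\,\sigma/\zeta_1'$, which is Eq. (9).

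We now make the valley exact. For real fields, regard

$$\mathcal F=0,\qquad \delta^{-1}\partial_s\mathcal F=0\tag{16}$$

as equations for the two numbers $A'$ and $s$, given $\chi$ and $A$. They are analytic at $\delta=0$. Their Jacobian there is triangular, with non-zero diagonal entries $\partial\mathcal F_0/\partial A'=2\sqrt6/3$ and $\partial_s^2\mathcal F_1$.

Hence (16) can be solved analytically for small $\delta$. For fixed small $\delta>0$ the solution remains non-degenerate. The exact equations $V=\partial_sV=0$ can then be solved in the same way for small $Z_0$.

The result is an analytic first-order differential equation $A'=\Psi(\chi,A)$. Let $\hat A$ be its solution with $\hat A(0)=1$. For $A=\hat A$ the full theory has a line of exact Minkowski vacua through $\chi=0$. Near $X=0$ we have $\hat A-A^{(0)}=O(\delta)$, together with derivatives, once $Z_0$ is small enough.

It remains to check the directions transverse to this line. All parameters are real, so real and imaginary parts do not mix in the Hessian. With $\psi={\rm Im}\,X$, Eqs. (13) and (15) give

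$$\mathcal F_{\psi\psi}=8+O(\delta),\qquad \mathcal F_{\theta\theta}=\frac{4\delta}{b^2}+O(\delta^2),\qquad \mathcal F_{\theta\psi}=O(\delta).$$

This block is positive definite for small $\delta$. In the real directions, $\mathcal F\simeq\frac\delta2(\zeta-\sigma-\zeta_1'\chi)^2$. Canonical normalization gives the masses in Table I, where $m^2=\mu^2/2s_0$ is the squared gravitino mass at leading order.

**Table I.** Squared masses transverse to the valley, at leading order in $\delta$ and $Z_0$.

| Field | Real modes | Squared mass |
|---|---|---|
| $T$ | 2 | $m^2/3$ |
| $Y$ | 2 | $9b^2Z_0^2/2s_0$ |
| ${\rm Im}\,X$ | 1 | $4m^2/3$ |
| ${\rm Im}\,S$ | 1 | $2\delta\sigma^2m^2$ |
| normal to the valley in the $(s,\chi)$ plane | 1 | $2\delta\sigma^2m^2/\sin^2\vartheta$ |

Supersymmetry is broken, with $|F_S|^2\simeq m^2$ and $|F_X|^2\simeq2m^2$. The sectional curvature along this goldstino direction is $2(\frac13)^2+\frac23(\frac23)^2=\frac{14}{27}$. It is below $2/3$, as the general condition of Ref. [14] requires.

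From here on $\delta$ and $Z_0$ are fixed, and so are these masses.

**The inflaton potential.** For any $A$ close to $\hat A$, minimize $V$ over $s$ and $L$ at fixed real $\chi$. This defines the valley potential

$$U=\mathcal U\big(\chi,A(\chi),A'(\chi)\big).$$

The function $\mathcal U$ is analytic and vanishes identically for $A=\hat A$. At $\chi=0$ its derivative is $\gamma\equiv\partial\mathcal U/\partial A'\simeq(2\sqrt6/3)m^2\ne0$. The minimizing values of $s$ and $L$ are analytic functions of the same three arguments.

Let $\varphi$ be the arc length along the valley, measured from $\chi=0$. Let $\Gamma\simeq\sqrt6/\sin\vartheta$ be the value of $d\varphi/d\chi$ at $\chi=0$ for $A=\hat A$.

The shape of the potential near horizon exit will be described by

$$f(z)=1+f_1z+f_2z^2+f_3z^3,\qquad f_1=\frac{1-n_s}2,\qquad f_2=-\frac{\alpha_s}4.$$

We fix $f_3>0$ by requiring $f>0$ on $[0,\infty)$ and

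$$\int_0^\infty\frac{dz}{f(z)}=N_*.\tag{17}$$

Such an $f_3$ exists. The integral is continuous and decreasing in $f_3$, and it tends to zero as $f_3\to\infty$. As $f_3$ is lowered, there are three cases:

- If $f_2<0$, the integral diverges when $f$ acquires a double root.
- If $f_2=0$, it diverges as $f_3\to0$.
- If $f_2>0$, it tends to the right side of (8).

For a small field range $d$, define

$$\lambda=d^2\sqrt{f_3/20},\qquad V_0=12\pi^2A_s\lambda^2.$$

Our sextic polynomial is

$$A(X)=\hat A_6(X)+\frac{V_0\,d}{\gamma\,\Gamma}\int_0^{\Gamma X/d}Q(y)\,dy.\tag{18}$$

Here $\hat A_6$ is the Taylor polynomial of $\hat A$ of degree six, and $Q$ is a real polynomial of degree five, still to be chosen.

For $|X|=O(d)$ we have

$$A'-\hat A'=\frac{V_0}\gamma\,Q(\Gamma X/d)+O(d^6),\qquad A-\hat A=O(d^5),\qquad \varphi=\Gamma\chi+O(d^2).$$

Since $V_0\propto d^4$, expanding $\mathcal U$ gives

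$$\tilde U(y)\equiv\frac{U(\varphi=yd)}{V_0}=Q(y)+O(d).\tag{19}$$

This is uniform on the complex disc $|y|\le3$ and for bounded complex coefficients of $Q$. By Cauchy's estimates it also holds for derivatives with respect to $y$ and to those coefficients.

We determine $Q$ by six conditions:

$$\tilde U(0)=\tilde U'(0)=0,\qquad \tilde U'(y)=d\lambda\,f\Big(\frac{d(1-y)}{\lambda}\Big)+O\big((1-y)^4\big).\tag{20}$$

The last relation prescribes $\tilde U'$ and its next three derivatives at $y=1$. Its explicit term is

$$d\lambda+f_1d^2(1-y)+\frac{f_2d^3}{\lambda}(1-y)^2+20(1-y)^3=20(1-y)^3+O(d).$$

As $d\to0$, the conditions (20) become a non-singular Hermite interpolation problem for $Q$. Its solution is

$$Q_0=10y^2-20y^3+15y^4-4y^5,\qquad Q_0'=20y(1-y)^3,\qquad Q_0(1)=1.$$

By (19) and the inverse function theorem, (20) has an exact solution $Q=Q_0+O(d)$ for all small $d$. Prescribing a small positive $\tilde U(0)$ instead gives a de Sitter vacuum.

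Put $z=(d-\varphi)/\lambda$. The remainder in (20), divided by $(1-y)^4$, equals $-20+O(d)$ by the maximum principle. Therefore

$$U'(\varphi)=V_0\lambda\,\big[f(z)-f_3z^3(1-y)\,(1+O(d))\big],\qquad 1-y=\frac{\lambda z}{d}.\tag{21}$$

On $z\ge0$, the function $f$ is bounded below by a positive multiple of $1+z^3$. So (21) gives $U'>0$ for $y$ in a $d$-independent interval ending at $y=1$. On the rest of $(0,1]$, positivity follows from (19), together with $\tilde U'(0)=0$ and $\tilde U''(0)\to20$.

The potential thus decreases monotonically from $\varphi=d$ to a minimum at $\varphi=0$, where $U''\simeq20V_0/d^2$. Since $f$ changes sign at negative $z$, there is also a first stationary point $\varphi_{\rm top}$ behind $\varphi=d$. Starting close to it provides any number of earlier e-folds.

**Single-field dynamics and the final state.** On the trajectory, $A-\hat A$ and its first three derivatives are $O(d^2)$. The Hessian of $V$ contains no higher derivative of $A$. Hence the transverse masses $M^2$ tend to those of the flat valley as $d\to0$, and the curvature of the valley stays bounded.

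At the same time $H^2=O(d^4)$ and $\dot\varphi^2=O(d^4)$, so the turn rate is $\omega=O(d^2)$. The heavy fields can be integrated out, with sound speed $c_s^{-2}=1+4\omega^2/M^2\to1$ [15]. The other corrections are of order $H^2/M^2$ during slow roll and $U''/M^2=O(d^2)$ afterwards. This proves i) and ii).

The dilaton does not overshoot its minimum. Real fields form an invariant subspace, and on it the total energy decreases as the universe expands. There $V$ is strictly convex in $s$ and $L$ near the valley, with curvature independent of $d$.

Consequently the component of $\{V<U(\varphi_{\rm top})\}$ containing the vacuum is a tube of width $O(d^2)$ around the valley. It is closed at its other end, because $Q_0(-1)=49>1$, and its only critical point is the vacuum. Every solution that starts in this tube with energy below $U(\varphi_{\rm top})$ ends at the vacuum. This proves iv).

**Spectral parameters.** At fixed $z$ and as $d\to0$, Eq. (21) gives

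$$\epsilon=\tfrac12\lambda^2f^2,\qquad \frac{U''}U=-f',\qquad \frac{U'U'''}{U^2}=ff''.$$

The slow-roll e-fold integral $\int(U/U')\,d\varphi$, taken from $\varphi=d$ to the point where $\epsilon=1$, tends to (17) by dominated convergence. At the pivot $z=0$, the standard slow-roll formulas give

$$\mathcal P_{\mathcal R}=\frac{V_0}{12\pi^2\lambda^2}=A_s,\qquad \frac{d\ln\mathcal P_{\mathcal R}}{d\ln k}=-2f_1=n_s-1,\qquad \frac{d^2\ln\mathcal P_{\mathcal R}}{d(\ln k)^2}=-4f_2=\alpha_s.\tag{22}$$

This proves iii). The tensor-to-scalar ratio is $r=\frac25f_3d^4$.

**Orders of magnitude.** The following estimates use the leading-order formulas and are not part of the proof.

Take $SU(8)$ with four flavours and $s_0=2$. Then $b\simeq0.10$, $\sigma\simeq39.5$ and $\nu=1/2$. Equation (9) gives $\tan\vartheta\simeq0.044$, so the dilaton carries 99.8% of the inflaton's kinetic energy.

Take also $\delta=2\times10^{-8}$, $Z_0=10^{-5}$ (that is, $c\sim10^2$) and $d=10^{-6}$. For $n_s=0.973$, $\alpha_s=0$ and $N_*=37$, one has $f_3\simeq2\times10^{-5}$. With $A_s=2.1\times10^{-9}$ the scales are

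$$m_{3/2}\sim6\times10^9\ {\rm GeV},\quad m_\theta\sim5\times10^7\ {\rm GeV},\quad m_\varphi\sim6\times10^6\ {\rm GeV},\quad V_0^{1/4}\sim2\times10^9\ {\rm GeV}.$$

The ratios $2\delta\sigma^2/\sin^2\vartheta$, $Z_0^2/\delta$ and $m_\varphi^2/m_\theta^2$, which control the three limits, are all a few percent or less. This energy scale requires $N_*\lesssim41$, depending on reheating. The $X^6$ coupling is suppressed by a mass of order $10^{15}$ GeV, far above the excursion of $X$.

## IV. The Angular Power Spectrum

The isocurvature modes are heavy and $r$ is negligible, so the CMB spectra are

$$C_l^{IJ}=4\pi\int T_I(k,l)\,T_J(k,l)\,\mathcal P_{\mathcal R}(k)\,\frac{dk}k,\qquad I,J\in\{T,E\},$$

with the usual transfer functions. We compare them with those of the $\Lambda$CDM power law $\mathcal P_0=A_s(k/k_*)^{n_s-1}$, where $k_*=0.05\ {\rm Mpc}^{-1}$. For this purpose take $\alpha_s=0$.

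Let $v=\ln(k/k_*)$. At leading order in slow roll, $\mathcal P_{\mathcal R}=A_s/f(z)^2$ and $dz/dv=f$. Since $d\ln f/dv=f_1+3f_3z^2$,

$$\ln\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=-6f_3\int_0^vz^2\,dv'.$$

Dropping $f_1$ in (17) gives $f_3\le(2\pi/3\sqrt3N_*)^3$, which is below $6.6\times10^{-5}$ for $N_*\ge30$.

Suppose $n_s\ge0.96$. Then $0<f<1.07$ along the trajectory for $-7\le v\le3$, so $|z|\le1.07|v|$ and

$$\Big|\ln\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}\Big|\le1.6\times10^{-4}\,|v|^3.\tag{23}$$

The two primordial spectra therefore agree to better than 0.5% for $0.0025<k\,{\rm Mpc}<1$. They agree to better than 4% at $v=-6$, which is about the scale of the quadrupole.

The Cauchy–Schwarz inequality carries this over to the multipoles:

$$|\Delta C_l^{IJ}|\le\sqrt{E_l^IE_l^J},\qquad E_l^I=4\pi\int T_I^2\,|\mathcal P_{\mathcal R}-\mathcal P_0|\,\frac{dk}k.$$

The $TT$, $TE$ and $EE$ spectra thus follow those of $\Lambda$CDM to the accuracy (23), averaged over the transfer functions. This holds for either value of $n_s$ in Ref. [1]. The positive central value of the running in Ref. [2] is obtained with $f_2=-0.002$.

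We have not performed a likelihood analysis. The model does not explain the low quadrupole.

## V. Conclusions

The matter-free modular-invariant theory cannot support slow-roll inflation at weak coupling, for any choice of its parameters. With one matter field, the same Kähler potential and a single condensate support inflation driven by the dilaton.

The construction allows realistic gauge groups, stabilizes every other scalar and accommodates the present CMB spectrum. It ends in a vacuum with broken supersymmetry and zero or small positive energy. It needs no second condensate, nilpotent field or correction to the Kähler potential. Its tensor signal is unobservably small, so a detection of primordial $B$ modes would exclude it.

Several limitations remain for further work:

i) Flatness comes from tuning the coefficients of $A$, not from a symmetry. The values of $n_s$ and $\alpha_s$ are therefore fitted rather than predicted.

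ii) The results concern the classical Lagrangian defined by (1) and (5). Loop corrections are not included, and $W_{\rm matter}$ has not been derived from a compactification.

iii) Stability is local. We have not studied tunnelling or the origin of the initial conditions.

iv) Reheating, which fixes $N_*$, has not been computed.
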